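\documentclass[12pt]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=\normalfont(\arabic*), ref=\arabic*}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\spec}{spec}

\title[Vietoris endofunctor on the Gromov--Hausdorff space]{Vietoris endofunctor on the Gromov--Hausdorff space and its failure to be isometric}
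\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taking the hyperspace of a compact metric space defines a nonexpansive map $\HH$ of the Gromov--Hausdorff space into itself. Mikhailov asked whether $\HH$ is isometric. We show that it is not, and that in fact every nonexpansive bijection between finite metric spaces is, up to isometry, a restriction of $\HH$. We first compare products of hyperspaces of ultrametric spaces, then construct a segment that $\HH$ shrinks to an arbitrarily small set, and finally pass from segments to cubes. It also follows that $\HH$ is not a uniform embedding on any nonempty open set, and that proper metric spaces whose hyperspaces are at finite Gromov--Hausdorff distance need not be quasi-isometric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Hausdorff distance underlies two basic constructions of metric geometry \cite[Ch.~7]{BBI01}. It makes the set $\HH(X)$ of nonempty closed subsets of a compact metric space $X$ into a compact metric space, whose topology is the Vietoris topology. It also gives rise to the Gromov--Hausdorff distance $\dGH$, which makes the set $\M$ of isometry classes of compact metric spaces into a complete metric space. Together they yield a map $\HH\colon\M\to\M$.

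The space $\M$ contains an isometric copy of every finite metric space \cite{IIT17}, and even of every compact one \cite{Fuk26}, yet its only surjective self-isometry is the identity \cite{IT19}. The map $\HH$ is a natural candidate for a nontrivial isometric embedding of $\M$ into itself. In \cite{Mik18} Mikhailov proved that
\begin{equation}\label{eq:nonexpansive}
\dGH(\HH(X),\HH(Y))\le \dGH(X,Y),
\end{equation}
showed that equality holds for several classes of pairs, and left open whether it always holds. As far as we know, no pair for which the inequality is strict has been recorded, and no estimate in the opposite direction has been proved or ruled out. Our aim is to settle both matters.

The Gromov--Hausdorff distance is computed by relations rather than by functions, so the problem concerns the action of the Vietoris construction on closed relations. This action is the subject of \cite{ABC23}, where Abbadini, Bezhanishvili, and Carai use the Egli--Milner lift to obtain an endofunctor on compact Hausdorff spaces and closed relations (see also \cite{GPA21}). They compute it on Stone spaces with closed equivalence relations, by means of normal forms in the operators $\Box$ and $\Diamond$. We apply the lift to the chain of relations ``$d(x,y)\le r$'' of a metric space. Functoriality of the lift gives \eqref{eq:nonexpansive} at once. For an ultrametric space these relations are equivalence relations, and the balls of the hyperspace have an explicit description resembling these normal forms (see Section~\ref{sec:lift}). With this description we build correspondences between hyperspaces whose distortion is much smaller than that of any lifted one.

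We show that for each $\varepsilon>0$ there are finite ultrametric spaces $X,Y$ of diameter $1$ such that
\[
\dGH(X,Y)=\tfrac16 \quad\text{and}\quad \dGH(\HH(X),\HH(Y))<\varepsilon
\]
(see Corollary~\ref{cor:answer}). Our main result says more. Let $d$ and $d'$ be two metrics on a finite set $F$ with $d'\le d$. Then there are finite ultrametric spaces $X_p$, for $p\in F$, such that
\[
\dGH(X_p,X_q)=d(p,q) \quad\text{and}\quad \dGH(\HH(X_p),\HH(X_q))=d'(p,q)
\]
for all $p,q\in F$ (see Theorem~\ref{thm:main}). Thus, \eqref{eq:nonexpansive} is the only constraint on the positive distances between the hyperspaces of finitely many spaces.

The proof is organized as follows. In Section~\ref{sec:substitution} we observe that if a space is a union of pieces lying far apart, then so is its hyperspace, the new pieces being the products of hyperspaces of the old ones. In Section~\ref{sec:profiles} we introduce ultrametric spaces $U_h$ indexed by certain decreasing sequences $h$, and show that the distance between them is given by the sup norm. The main technical step is in Section~\ref{sec:products}: up to a small error, a product of spaces $\HH(U_h)$ depends only on the pointwise maximum of the sequences involved. So $\HH$ replaces a list of sequences by the list of maxima of its sublists. In Section~\ref{sec:segment} we exhibit lists that cannot be matched closely, although their lists of maxima can. In Section~\ref{sec:extending} we derive the main result, together with a local and a large-scale version.

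The use of interleavings to compare ultrametric spaces is standard (see, e.g., \cite{MSW19}), and Lemma~\ref{lem:back and forth} is a finite form of a familiar back-and-forth argument for towers of partitions (compare \cite{BZ11}). We include its proof.

\section{The endofunctor \texorpdfstring{$\HH$}{H} on correspondences}\label{sec:lift}

All metric spaces are nonempty, and finite products carry the maximum metric. For a metric space $X$, we let $\HH(X)$ be the space of nonempty compact subsets of $X$ with the Hausdorff metric $\dH$. For $\lambda>0$, we write $\lambda X$ for $X$ with its metric multiplied by $\lambda$. Clearly $\HH(\lambda X)=\lambda\HH(X)$.

\begin{definition}
A \emph{correspondence} between metric spaces $X$ and $Y$ is a relation $C\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} is
\[
\dis C=\sup\{\,|d(x,x')-d(y,y')| : (x,y),(x',y')\in C\,\}.
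\]
We let $\Delta(X,Y)$ be the infimum of the distortions of all correspondences between $X$ and $Y$.
\end{definition}

By \cite[Thm.~7.3.25]{BBI01}, $\Delta(X,Y)=2\dGH(X,Y)$. We will mostly work with $\Delta$. For finite spaces the infimum is attained, and a correspondence attaining it is called \emph{optimal}.

\begin{definition}
For a closed relation $R\subseteq X\times Y$ between compact metric spaces, define $\HH(R)\subseteq\HH(X)\times\HH(Y)$ by
\[
A\mathrel{\HH(R)}B \iff B\subseteq R[A] \text{ and } A\subseteq R^{-1}[B].
\]
\end{definition}

This is the Egli--Milner lift of \cite[Sec.~2]{ABC23} with the empty set removed. Since that lift relates the empty set only to itself, the following facts carry over. We write $R^\dagger$ for the converse of $R$.

\begin{theorem}[{\cite[Thm.~2.8, Prop.~2.10, Lem.~8.2]{ABC23}}]\label{thm:ABC}
\hfill
\begin{enumerate}
\item\label{thm:ABC:1} $\HH$ sends closed relations to closed relations, and preserves identities, composition, converses, and inclusions.
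\item\label{thm:ABC:2} If $E$ is an equivalence relation on a finite space $X$, then $A\mathrel{\HH(E)}B$ iff $A$ and $B$ meet the same $E$-classes.
\end{enumerate}
\end{theorem}

For $r\ge0$, let $R^X_r=\{(x,x') : d(x,x')\le r\}$. If $X$ is compact, then the definition of $\dH$ amounts to
\begin{equation}\label{eq:lift of metric}
R^{\HH(X)}_r=\HH(R^X_r).
\end{equation}
This gives a short proof of Mikhailov's inequality.

\begin{proposition}[\cite{Mik18}]\label{prop:nonexpansive}
If $X$ and $Y$ are compact metric spaces, then $\Delta(\HH(X),\HH(Y))\le\Delta(X,Y)$.
\end{proposition}

\begin{proof}
Taking the closure of a correspondence does not change its distortion. A closed relation $C$ is a correspondence of distortion at most $\delta$ iff $\id_X\subseteq C^\dagger\circ C$, $\id_Y\subseteq C\circ C^\dagger$, and for all $r\ge0$
\[
C\circ R^X_r\circ C^\dagger\subseteq R^Y_{r+\delta}
\quad\text{and}\quad
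C^\dagger\circ R^Y_r\circ C\subseteq R^X_{r+\delta}.
\]
By Theorem~\ref{thm:ABC}\eqref{thm:ABC:1} and \eqref{eq:lift of metric}, these inclusions pass from $C$ to $\HH(C)$.
\end{proof}

A space $X$ is \emph{ultrametric} if each $R^X_r$ is an equivalence relation. We then call the classes of $R^X_r$ the \emph{$r$-balls} of $X$, and denote the set of them by $X/r$. A finite product of ultrametric spaces is ultrametric, and its $r$-balls are the products of $r$-balls.

\begin{lemma}\label{lem:balls}
Let $X$ be a finite ultrametric space and $0\le r\le r'$.
\begin{enumerate}
\item\label{lem:balls:1} $\HH(X)$ is ultrametric and $|\HH(X)/r|=2^{|X/r|}-1$.
\item\label{lem:balls:2} If each $r'$-ball of $X$ contains at least $m$ $r$-balls, then each $r'$-ball of $\HH(X)$ contains at least $2^m-1$ $r$-balls.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:balls:1}. Write $\Box_V$ for the set of $A\in\HH(X)$ contained in $V$, and $\Diamond_V$ for the set of those meeting $V$. By \eqref{eq:lift of metric} and Theorem~\ref{thm:ABC}\eqref{thm:ABC:2}, $R^{\HH(X)}_r$ is an equivalence relation whose classes are the sets
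\[
\Box_{V_1\cup\dots\cup V_n}\cap\Diamond_{V_1}\cap\dots\cap\Diamond_{V_n},
\]
one for each nonempty set $\{V_1,\dots,V_n\}$ of $r$-balls of $X$.

\eqref{lem:balls:2}. Consider the $r'$-ball of $\HH(X)$ determined by the $r'$-balls $V_1,\dots,V_n$ of $X$. An $r$-ball inside it is specified by choosing a nonempty set of $r$-balls in each $V_i$. There are at least $2^m-1$ choices for $V_1$.
\end{proof}

We end the section with a lower bound that passes to hyperspaces. Let $\spec X$ be the set of distances occurring in $X$.

\begin{lemma}\label{lem:spec}
If $X$ and $Y$ are finite, then $\spec\HH(X)=\spec X$, and each element of $\spec X$ is within $\Delta(X,Y)$ of an element of $\spec Y$. In particular, $|\diam X-\diam Y|\le\Delta(X,Y)$.
\end{lemma}

\begin{proof}
The Hausdorff distance between two finite sets is the distance between two of their points, and $x\mapsto\{x\}$ is isometric. For the second claim, choose partners of two given points under an optimal correspondence.
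\end{proof}

\section{Substitutions and their hyperspaces}\label{sec:substitution}

In this section we describe what happens when the points of a discrete space are replaced by small finite spaces. Let $\sep Z$ be the infimum of the nonzero distances in $Z$ (so $\sep Z=\infty$ if $Z$ is a point). A \emph{simplex of side $D$} is a finite space in which all nonzero distances equal $D$.

\begin{definition}
Let $Z$ be a metric space with $\sep Z>0$, and let $(X_z)_{z\in Z}$ be finite metric spaces such that $\diam X_z\le d(z,w)$ whenever $w\ne z$. The \emph{substitution} $Z[X_z]$ is the disjoint union of the \emph{pieces} $X_z$, in which each piece keeps its metric and $d(x,y)=d(z,w)$ for $x\in X_z$, $y\in X_w$, and $z\neq w$. The \emph{support} of $A\subseteq Z[X_z]$ is the set of those $z$ for which $A$ meets $X_z$.
\end{definition}

The condition on the diameters ensures that $Z[X_z]$ is a metric space, and that it is ultrametric if $Z$ and all the pieces are. It is discrete, so its compact subsets are finite.

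\begin{lemma}\label{lem:H of substitution}
\hfill
\begin{enumerate}
\item\label{lem:H of substitution:1} If $A,A'\in\HH(Z[X_z])$ have supports $I,I'$, then $\dH(A,A')$ is the maximum of $\dH(I,I')$ and the numbers $\dH(A\cap X_z,A'\cap X_z)$ for $z\in I\cap I'$.
\item\label{lem:H of substitution:2} $\Delta\bigl(\HH(Z[X_z]),\HH(Z[Y_z])\bigr)\le\sup_z\Delta(\HH(X_z),\HH(Y_z))$.
\item\label{lem:H of substitution:3} If $Z$ is a simplex of side $D$, then so is $\HH(Z)$, and $\HH(Z[X_z])$ is isometric to $\HH(Z)[\Pi_I]$, where $\Pi_I=\prod_{z\in I}\HH(X_z)$ for $I\in\HH(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:H of substitution:1}. Let $a\in A\cap X_z$. If $z\in I'$, then $d(a,A')=d(a,A'\cap X_z)$ by the condition on the diameters. If $z\notin I'$, then $d(a,A')=d(z,I')$. Now take the maximum over $a\in A$, and do the same with $A$ and $A'$ exchanged.

\eqref{lem:H of substitution:2}. Let $C_z$ be an optimal correspondence between $\HH(X_z)$ and $\HH(Y_z)$. Relate $A$ to $B$ if they have the same support $I$ and $(A\cap X_z,B\cap Y_z)\in C_z$ for each $z\in I$. This is a correspondence, and by \eqref{lem:H of substitution:1} its distortion is at most $\sup_z\dis C_z$.

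\eqref{lem:H of substitution:3}. Distinct elements of $\HH(Z)$ are at distance $D$. By \eqref{lem:H of substitution:1}, the sets with support $I$ form a copy of $\Pi_I$, and sets with different supports are at distance $D$.
\end{proof}

When the pieces are far apart, comparing two substitutions is a matching problem.

\begin{lemma}\label{lem:matching}
Let $X=Z[X_z]$ and $Y=Z'[Y_w]$, where $Z$ and $Z'$ are finite.
\begin{enumerate}
\item\label{lem:matching:1} For each bijection $\pi\colon Z\to Z'$,
\[
\Delta(X,Y)\le\max\Bigl\{\dis\pi,\ \max_z\Delta(X_z,Y_{\pi(z)})\Bigr\}.
\]
\item\label{lem:matching:2} Suppose that all pieces have diameter at most $\delta$ and that
\[
\Delta(X,Y)<\min\{\sep Z,\sep Z'\}-\delta.
\]
Then there is a bijection $\pi\colon Z\to Z'$ with $\Delta(X_z,Y_{\pi(z)})\le\Delta(X,Y)$ for each $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{lem:matching:1}. Take the union of optimal correspondences between $X_z$ and $Y_{\pi(z)}$.

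\eqref{lem:matching:2}. Let $C$ be optimal and $(x,y),(x',y')\in C$. If $x,x'$ lie in the same piece, then $d(y,y')\le\delta+\dis C<\sep Z'$, so $y,y'$ lie in the same piece. The converse holds by symmetry. Therefore, $C$ induces a bijection $\pi$ and restricts to a correspondence between $X_z$ and $Y_{\pi(z)}$ for each $z$.
\end{proof}

\section{The ultrametric spaces \texorpdfstring{$U_h$}{Uh}}\label{sec:profiles}

We now construct the spaces that will serve as pieces. Throughout Sections~\ref{sec:profiles}--\ref{sec:segment} we fix an integer $N\ge1$ and put
\[
\eta=\frac1N,\qquad K=2N+2,\qquad m_i=K^{2^i},\qquad p_i=m_0m_1\cdots m_{i-1}
\]
for $i\ge0$, with $p_0=1$. Since $p_i=K^{2^i-1}$, we have
\begin{equation}\label{eq:growth}
Kp_i=m_i.
\end{equation}

\begin{definition}
\hfill
\begin{enumerate}
\item A \emph{profile} is a sequence $h=(h_0,\dots,h_{4N})$ of real numbers such that $h_0=2$, $h_{4N}=0$, and $0\le h_i-h_{i+1}\le\eta$ for each $i<4N$. For $r\ge0$, let $\nu_h(r)$ be the least $i$ with $h_i\le r$.
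\item For a profile $h$, let $U_h$ be the set of words $x=(x_i)_{i<\nu_h(0)}$ with $x_i\in\{1,\dots,m_i\}$. For $x\neq y$, put $d(x,y)=\max\{h_i : x_i\ne y_i\}$.
\end{enumerate}
\end{definition}

Two words are at distance at most $r$ iff they agree in the first $\nu_h(r)$ places. Therefore, $U_h$ is a finite ultrametric space of diameter $2$, and
\begin{equation}\label{eq:count}
|U_h/r|=p_{\nu_h(r)}.
\end{equation}
The pointwise maximum $h\vee g$ of two profiles is a profile, and $\nu_{h\vee g}=\max\{\nu_h,\nu_g\}$. We write $\|\cdot\|$ for the sup norm.

\begin{proposition}\label{prop:sup norm}
$\Delta(U_h,U_g)=\|h-g\|$ for all profiles $h$ and $g$.
\end{proposition}

\begin{proof}
The set of words of length $4N$ maps onto $U_h$ and onto $U_g$ by truncation. Relating the two truncations of each word gives a correspondence of distortion at most $\|h-g\|$.

For the reverse inequality, suppose that $h_i>g_i$. Varying the letters in the places $0,\dots,i$ gives $p_{i+1}$ points of $U_h$ at pairwise distances at least $h_i$. On the other hand, $\nu_g(g_i)\le i$, so by \eqref{eq:count} the space $U_g$ is a union of at most $p_i$ sets of diameter at most $g_i$. Since $p_{i+1}>p_i$, under any correspondence two of these points have partners in the same set. Thus, $\Delta(U_h,U_g)\ge h_i-g_i$. The case $g_i>h_i$ is symmetric.
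\end{proof}

We will only need a two-parameter family of profiles.

\begin{definition}
For $t,e\in[0,1]$, let $f_{t,e}\colon[0,4]\to[0,2]$ be the function that takes the values $2,\,1+t,\,1,\,e,\,0$ at $0,1,2,3,4$ and is affine between consecutive integers. Put $h^{t,e}_i=f_{t,e}(i/N)$ and $U_{t,e}=U_{h^{t,e}}$.
\end{definition}

\begin{lemma}\label{lem:square}
Each $h^{t,e}$ is a profile, and
\[
h^{t,e}\vee h^{t',e'}=h^{\max\{t,t'\},\max\{e,e'\}},\qquad
\|h^{t,e}-h^{t',e'}\|=\max\{|t-t'|,|e-e'|\}.
\]
\end{lemma}

\begin{proof}
The slopes of $f_{t,e}$ lie in $[-1,0]$, so $h^{t,e}$ is a profile. On $[0,2]$ the values of $f_{t,e}$ depend only on $t$, and on $[2,4]$ only on $e$. In both cases the dependence is nondecreasing and $1$-Lipschitz. This gives the first equality and the upper bound in the second. The bound is attained at $i=N$ or at $i=3N$.
\end{proof}

\section{Connecting products of hyperspaces and maxima of profiles}\label{sec:products}

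In this section we show that a product of spaces $\HH(U_h)$ is almost determined by the maximum of the profiles. The reason is that two ultrametric spaces are close as soon as the balls of each split faster than the balls of the other accumulate.

\begin{lemma}\label{lem:back and forth}
Let $\sigma>0$, let $n\ge1$, and let $U,V$ be finite ultrametric spaces of diameter at most $n\sigma$. Suppose that for each integer $j$ with $0\le j<n$, every $(j+2)\sigma$-ball of $U$ contains at least $|V/((j+1)\sigma)|$ $j\sigma$-balls, and that the same holds with $U$ and $V$ exchanged. Then $\Delta(U,V)\le3\sigma$.
\end{lemma}

\begin{proof}
For $0\le j\le n+1$, let $W_j=U/(j\sigma)$ if $j$ is even and $W_j=V/(j\sigma)$ if $j$ is odd. For $j<n$, let $\rho_j\colon W_j\to W_{j+2}$ send a ball to the ball containing it. By downward induction we define surjections $q_j\colon W_j\to W_{j+1}$ such that $q_{j+1}\circ q_j=\rho_j$.

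Both $W_n$ and $W_{n+1}$ are singletons, which determines $q_n$. Suppose that $j<n$ and $q_{j+1}$ is defined. For each $w\in W_{j+2}$, the hypothesis gives
\[
|\rho_j^{-1}(w)|\ge|W_{j+1}|\ge|q_{j+1}^{-1}(w)|\ge1.
\]
So we may let $q_j$ map $\rho_j^{-1}(w)$ onto $q_{j+1}^{-1}(w)$. Then $q_j$ is onto and $q_{j+1}\circ q_j=\rho_j$.

Identify $W_0$ with $U$ and put $C=\{(x,y) : y\in q_0(x)\}$. Since $q_0$ is onto, $C$ is a correspondence. For $x\in U$, let $w_j(x)=q_{j-1}\cdots q_0(x)\in W_j$. If $(x,y)\in C$, then $w_j(x)$ is the $j\sigma$-ball of $x$ for even $j$, and the $j\sigma$-ball of $y$ for odd $j$.

Let $(x,y),(x',y')\in C$, and let $j\le n$ be least such that $w_j(x)=w_j(x')$. The two sequences agree at $j$ and $j+1$, so $d(x,x')$ and $d(y,y')$ are both at most $(j+1)\sigma$. If $j\ge2$, then the sequences differ at $j-1$ and $j-2$, so both distances are at least $(j-2)\sigma$. The latter bound is trivial if $j<2$. Thus, $\dis C\le3\sigma$.
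\end{proof}

\begin{theorem}\label{thm:products}
Let $h^1,\dots,h^a$ and $g^1,\dots,g^b$ be profiles, where $1\le a,b\le K$. Put $h=h^1\vee\dots\vee h^a$ and $g=g^1\vee\dots\vee g^b$. If $\|h-g\|\le\eta$, then
\[
\Delta\Bigl(\prod_{l=1}^a\HH(U_{h^l}),\ \prod_{l=1}^b\HH(U_{g^l})\Bigr)\le6\eta.
\]
\end{theorem}

\begin{proof}
Denote the two products by $\Pi$ and $\Pi'$. By Lemma~\ref{lem:balls}\eqref{lem:balls:1}, they are ultrametric spaces, and both have diameter $2$. We apply Lemma~\ref{lem:back and forth} with $\sigma=2\eta$ and $n=N$. By symmetry, it is enough to show that for $0\le r<2$, every $(r+4\eta)$-ball of $\Pi$ contains at least $|\Pi'/(r+2\eta)|$ $r$-balls.

Let $\nu=\nu_h(r)$. Since $r<2$, we have $\nu\ge1$. Moreover, $h_{\nu-1}\le h_\nu+\eta\le r+\eta$, and hence $g_{\nu-1}\le r+2\eta$. Therefore,
\begin{equation}\label{eq:indices}
\nu_h(r+4\eta)\le\nu-1\quad\text{and}\quad\nu_g(r+2\eta)\le\nu-1.
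\end{equation}

By the second inequality and \eqref{eq:count}, each $U_{g^l}$ has at most $p_{\nu-1}$ $(r+2\eta)$-balls. So Lemma~\ref{lem:balls}\eqref{lem:balls:1} and \eqref{eq:growth} yield
\[
|\Pi'/(r+2\eta)|\le\bigl(2^{p_{\nu-1}}-1\bigr)^b\le2^{Kp_{\nu-1}}-1=2^{m_{\nu-1}}-1.
\]

Now choose $l$ with $\nu_{h^l}(r)=\nu$. By the first inequality in \eqref{eq:indices}, $\nu_{h^l}(r+4\eta)\le\nu-1$. Thus, an $(r+4\eta)$-ball of $U_{h^l}$ leaves the letter in place $\nu-1$ free, while an $r$-ball fixes it. Consequently, each $(r+4\eta)$-ball of $U_{h^l}$ contains at least $m_{\nu-1}$ $r$-balls. By Lemma~\ref{lem:balls}\eqref{lem:balls:2}, each $(r+4\eta)$-ball of $\HH(U_{h^l})$ contains at least $2^{m_{\nu-1}}-1$ $r$-balls. The same then holds in $\Pi$, whose balls are products of balls.
\end{proof}

\section{A segment collapsed by \texorpdfstring{$\HH$}{H}}\label{sec:segment}

We next assemble the pieces $U_{t,e}$. One piece will move along the line $e=1$, while a fixed chain of pieces lies on the line $e=0$. The chain is too far from the moving piece to help in matching the spaces. In the hyperspace, however, taking maxima produces many copies of the chain on the line $e=1$, and these absorb the motion.

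\begin{definition}
Let $J=\{\mathsf b,\mathsf c\}\cup(\{1,\dots,N\}\times\{0,1\})$, so that $|J|=K$. For $t\in[0,1]$, assign to each element of $J$ a pair of \emph{parameters} by
\[
\mathsf b\mapsto(0,1),\qquad \mathsf c\mapsto(t,1),\qquad (i,k)\mapsto(i/N,0).
\]
For $D\ge3$, regard $J$ as a simplex of side $D$, and let $X^D_t$ be obtained by substituting for each element of $J$ the space $U_{u,e}$, where $(u,e)$ are its parameters.
\end{definition}

Thus, $X^D_t$ is a finite ultrametric space of diameter $D$, and $\spec X^D_t\subseteq[0,2]\cup\{D\}$. Let $\mathcal J$ be the set of subsets of $J$ that contain $\mathsf b$ or $\mathsf c$. For $I\in\mathcal J$, let $\tau_t(I)$ be the largest first parameter of an element of $I$. The largest second parameter is $1$.

\begin{lemma}\label{lem:shift}
For all $s,t\in[0,1]$ there is a bijection $\pi\colon\mathcal J\to\mathcal J$ such that $|\tau_s(I)-\tau_t(\pi(I))|\le\eta$ for each $I\in\mathcal J$.
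\end{lemma}

\begin{proof}
Let $\kappa_t(u)$ be the number of $I\in\mathcal J$ with $\tau_t(I)\le u$. For $0\le u\le1$, exactly $2\lfloor uN\rfloor$ of the pairs $(i,k)$ have first parameter at most $u$. Therefore,
\[
\kappa_t(u)=
\begin{cases}
4^{\lfloor uN\rfloor} & \text{if } u<t,\\
3\cdot4^{\lfloor uN\rfloor} & \text{if } u\ge t.
\end{cases}
\]
We claim that $\kappa_s(u)\le\kappa_t(u+\eta)$ for all $u\ge0$. If $u+\eta\le1$, then
\[
\kappa_s(u)\le3\cdot4^{\lfloor uN\rfloor}<4^{\lfloor uN\rfloor+1}\le\kappa_t(u+\eta).
\]
Otherwise $\kappa_t(u+\eta)=|\mathcal J|$, and there is nothing to prove.

List $\mathcal J$ as $I_1,I_2,\dots$ so that $\tau_s$ is nondecreasing, and as $I'_1,I'_2,\dots$ so that $\tau_t$ is nondecreasing. For each $k$ we have $k\le\kappa_s(\tau_s(I_k))\le\kappa_t(\tau_s(I_k)+\eta)$, and hence $\tau_t(I'_k)\le\tau_s(I_k)+\eta$. By symmetry, $\tau_s(I_k)\le\tau_t(I'_k)+\eta$. So we may put $\pi(I_k)=I'_k$.
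\end{proof}

\begin{theorem}\label{thm:segment}
Let $s,t\in[0,1]$ and $D,D'\ge3$.
\begin{enumerate}
\item\label{thm:segment:1} $\Delta(X^D_s,X^{D'}_t)=\max\{|s-t|,|D-D'|\}$.
\item\label{thm:segment:2} $\Delta(\HH(X^D_s),\HH(X^{D'}_t))\le\max\{6\eta,|D-D'|\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{thm:segment:1}. By Proposition~\ref{prop:sup norm} and Lemma~\ref{lem:square},
\[
\Delta(U_{u,e},U_{u',e'})=\max\{|u-u'|,|e-e'|\}.
\]
So the upper bound follows from Lemma~\ref{lem:matching}\eqref{lem:matching:1} applied to the identity of $J$. The lower bound $|D-D'|$ follows by comparing diameters.

It remains to rule out that $\Delta(X^D_s,X^{D'}_t)<|s-t|$, and we may assume that $s<t$. Since $t-s\le1\le\min\{D,D'\}-2$, Lemma~\ref{lem:matching}\eqref{lem:matching:2} would give a piece $U$ of $X^D_s$ with $\Delta(U,U_{t,1})<t-s$. But the pieces of $X^D_s$ are $U_{0,1}$, $U_{s,1}$, and the $U_{i/N,0}$, for which this quantity equals $t$, $t-s$, and $1$, respectively. This is a contradiction.

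\eqref{thm:segment:2}. By Lemma~\ref{lem:H of substitution}\eqref{lem:H of substitution:3}, the two hyperspaces are substitutions into simplices of sides $D$ and $D'$, whose points are the nonempty subsets $I$ of $J$. Denote their pieces by $\Pi_I$ and $\Pi'_I$. Extend the bijection $\pi$ of Lemma~\ref{lem:shift} by putting $\pi(I)=I$ for $I\notin\mathcal J$. As a map between the two simplices, $\pi$ has distortion $|D-D'|$.

If $I\notin\mathcal J$, then $\Pi_I=\Pi'_{\pi(I)}$. If $I\in\mathcal J$, then $\Pi_I$ and $\Pi'_{\pi(I)}$ are products of at most $K$ spaces of the form $\HH(U_h)$. By Lemma~\ref{lem:square}, the maxima of the profiles involved are $h^{\tau_s(I),1}$ and $h^{\tau_t(\pi(I)),1}$, and these differ by at most $\eta$ in the sup norm. Thus, $\Delta(\Pi_I,\Pi'_{\pi(I)})\le6\eta$ by Theorem~\ref{thm:products}. Now apply Lemma~\ref{lem:matching}\eqref{lem:matching:1}.
\end{proof}

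This answers Mikhailov's question in the negative.

\begin{corollary}\label{cor:answer}
For each $N\ge1$ there are finite ultrametric spaces $X$ and $Y$ of diameter $1$ such that $\dGH(X,Y)=1/6$ and $\dGH(\HH(X),\HH(Y))\le1/N$. Consequently, $\HH\colon\M\to\M$ is neither isometric nor bi-Lipschitz.
\end{corollary}

\begin{proof}
Take $X=\frac13X^3_0$ and $Y=\frac13X^3_1$, and recall that $\Delta=2\dGH$.
\end{proof}

\begin{remark}
The spaces in Corollary~\ref{cor:answer} have at most $Kp_{4N}=(2N+2)^{16^N}$ points. Therefore, if $\dGH(\HH(X),\HH(Y))\ge c_n\,\dGH(X,Y)$ for all spaces with at most $n$ points, then $c_n=O(1/\log\log n)$.
\end{remark}

\section{Extending the collapse to cubes, open sets, and proper spaces}\label{sec:extending}

In this section we combine copies of the spaces $X^D_t$ in three ways. The first uses both parameters of Theorem~\ref{thm:segment}: the parameter $t$ is almost invisible in the hyperspace, whereas $D$ is fully visible.

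\begin{proposition}\label{prop:cube}
For each $n\ge2$ and $\varepsilon>0$ there are finite ultrametric spaces $Y_{s,t}$, indexed by $s,t\in[0,1]^n$, such that
\begin{enumerate}
\item\label{prop:cube:1} $\Delta(Y_{s,t},Y_{s',t'})=\max\{\|s-s'\|,\|t-t'\|\}$,
\item\label{prop:cube:2} $\|t-t'\|\le\Delta(\HH(Y_{s,t}),\HH(Y_{s',t'}))\le\max\{\varepsilon,\|t-t'\|\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $N$ with $6/N\le\varepsilon$. Regard $\{1,\dots,n\}$ as a simplex of side $2n+3$, and let $Y_{s,t}$ be obtained by substituting $X^{2k+1+t_k}_{s_k}$ for the point $k$. The diameter of the $k$th piece lies in $[2k+1,2k+2]$.

\eqref{prop:cube:1}. The upper bound follows from Lemma~\ref{lem:matching}\eqref{lem:matching:1} and Theorem~\ref{thm:segment}\eqref{thm:segment:1}. Suppose that it is not attained. Then $\Delta(Y_{s,t},Y_{s',t'})<1$, so Lemma~\ref{lem:matching}\eqref{lem:matching:2}, with $\delta=2n+2$, gives a bijection between the pieces under which $\Delta$ is at most $\Delta(Y_{s,t},Y_{s',t'})$. Pieces with different indices have diameters differing by at least $1$, so this bijection is the identity. By Theorem~\ref{thm:segment}\eqref{thm:segment:1}, $\max\{|s_k-s'_k|,|t_k-t'_k|\}\le\Delta(Y_{s,t},Y_{s',t'})$ for each $k$, a contradiction.

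\eqref{prop:cube:2}. The upper bound follows from Lemma~\ref{lem:H of substitution}\eqref{lem:H of substitution:2} and Theorem~\ref{thm:segment}\eqref{thm:segment:2}. For the lower bound, observe that $2k+1+t_k\in\spec Y_{s,t}$, while
\[
\spec Y_{s',t'}\subseteq[0,2]\cup\{2l+1+t'_l : 1\le l\le n\}\cup\{2n+3\}.
\]
Every element of the latter set other than $2k+1+t'_k$ is at distance at least $1$ from $2k+1+t_k$. Since $|t_k-t'_k|\le1$, Lemma~\ref{lem:spec} yields $\Delta(\HH(Y_{s,t}),\HH(Y_{s',t'}))\ge|t_k-t'_k|$ for each $k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For two metrics $d$ and $d'$ on a finite set $F$, the following are equivalent:
\begin{enumerate}
\item\label{thm:main:1} $d'\le d$.
\item\label{thm:main:2} There are compact metric spaces $X_p$, for $p\in F$, such that for all $p,q\in F$
\[
\dGH(X_p,X_q)=d(p,q)\quad\text{and}\quad\dGH(\HH(X_p),\HH(X_q))=d'(p,q).
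\]
\item\label{thm:main:3} There are finite ultrametric spaces $X_p$ as in \eqref{thm:main:2}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication \eqref{thm:main:3} $\Rightarrow$ \eqref{thm:main:2} is trivial, and \eqref{thm:main:2} $\Rightarrow$ \eqref{thm:main:1} is Proposition~\ref{prop:nonexpansive}.

\eqref{thm:main:1} $\Rightarrow$ \eqref{thm:main:3}. We may assume that $F=\{1,\dots,n\}$ with $n\ge2$. Since $\HH$ commutes with scaling, we may also assume that $d\le1/2$. Define $s(p),t(p)\in[0,1]^n$ by
\[
s(p)_k=2d(p,k)\quad\text{and}\quad t(p)_k=2d'(p,k).
\]
By the triangle inequality, $\|s(p)-s(q)\|=2d(p,q)$ and $\|t(p)-t(q)\|=2d'(p,q)$. Apply Proposition~\ref{prop:cube} with $\varepsilon=2\min_{p\ne q}d'(p,q)$, and put $X_p=Y_{s(p),t(p)}$. For $p\ne q$ we obtain $\Delta(X_p,X_q)=2d(p,q)$, because $d'\le d$, and $\Delta(\HH(X_p),\HH(X_q))=2d'(p,q)$, by the choice of $\varepsilon$.
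\end{proof}

We next show that the collapse occurs everywhere in $\M$.

\begin{theorem}\label{thm:local}
\hfill
\begin{enumerate}
\item\label{thm:local:1} For each nonempty open $\mathcal U\subseteq\M$ there is $c>0$ such that for every $\varepsilon>0$ there are $P,Q\in\mathcal U$ with $\dGH(P,Q)=c$ and $\dGH(\HH(P),\HH(Q))<\varepsilon$. Thus, $\HH$ is not a uniform embedding on $\mathcal U$.
\item\label{thm:local:2} For all $X$ in a dense $G_\delta$ subset of $\M$,
\[
\liminf_{Y\to X}\frac{\dGH(\HH(X),\HH(Y))}{\dGH(X,Y)}=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{thm:local:1}. Finite spaces are dense in $\M$, so $\mathcal U$ contains a finite space $Z$. Choose $\lambda>0$ such that $4\lambda\le\sep Z$ and $\mathcal U$ contains every $X$ with $\Delta(X,Z)\le3\lambda$. Given $N$, let $P$ and $Q$ be obtained by substituting $\lambda X^3_0$ and $\lambda X^3_1$, respectively, for every point of $Z$. The projections of $P$ and $Q$ onto $Z$ have distortion $3\lambda$, so $P,Q\in\mathcal U$.

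We have $\Delta(\lambda X^3_0,\lambda X^3_1)=\lambda\le\sep Z-3\lambda$, so the two parts of Lemma~\ref{lem:matching} give $\Delta(P,Q)=\lambda$. On the other hand, $\Delta(\HH(P),\HH(Q))\le6\lambda/N$ by Lemma~\ref{lem:H of substitution}\eqref{lem:H of substitution:2}. Since $\lambda$ does not depend on $N$, we may take $c=\lambda/2$.

\eqref{thm:local:2}. Let $G_n$ be the set of $X\in\M$ for which there is $Y$ with $0<\dGH(X,Y)<1/n$ and $\dGH(\HH(X),\HH(Y))<\dGH(X,Y)/n$. It is open because $\HH$ is continuous. It is dense by \eqref{thm:local:1}, applied to open sets of diameter less than $1/n$. Since $\M$ is complete, $\bigcap_nG_n$ is dense.
\end{proof}

Our last application concerns the large scale. Recall that a metric space is \emph{proper} if its closed bounded subsets are compact. Two spaces are \emph{quasi-isometric} if there are a correspondence $C$ between them and a constant $L\ge1$ such that
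\[
L^{-1}\le\frac{1+d(y,y')}{1+d(x,x')}\le L\quad\text{for all }(x,y),(x',y')\in C.
\]

\begin{theorem}\label{thm:proper}
For each $\varepsilon>0$ there are proper ultrametric spaces $X$ and $Y$ that are not quasi-isometric and satisfy $\dGH(\HH(X),\HH(Y))\le\varepsilon$.
\end{theorem}

\begin{proof}
Rescaling Corollary~\ref{cor:answer}, we obtain for each $k\ge1$ finite ultrametric spaces $P_k,Q_k$ of diameter $3\cdot10^k$ such that
\[
\Delta(P_k,Q_k)=10^k\quad\text{and}\quad\Delta(\HH(P_k),\HH(Q_k))\le\varepsilon\exp(-3\cdot10^k).
\]
Let $Z$ be the set of positive integers with $d(k,l)=5\cdot10^{\max\{k,l\}}$ for $k\ne l$. Put $P=Z[P_k]$ and $Q=Z[Q_k]$. These are ultrametric spaces whose bounded subsets are finite.

We claim that $\Delta(P,Q)=\infty$. Otherwise there are a correspondence $C$ and an index $k$ with $\dis C<10^k$. Suppose that $(x,y)\in C$, where $x\in P_i$, $y\in Q_j$, $i\ne j$, and $k\in\{i,j\}$. By symmetry, we may assume that $i>j$, so $i\ge k$. Since $P_i$ is ultrametric, it contains a point $x'$ with $d(x,x')=\diam P_i=3\cdot10^i$. A partner $y'$ of $x'$ then satisfies $2\cdot10^i<d(y,y')<4\cdot10^i$. But every distance from $y$ is either at most $5\cdot10^{i-1}$ or at least $5\cdot10^i$. So there is no such pair $(x,y)$, and $C$ restricts to a correspondence between $P_k$ and $Q_k$. This contradicts $\Delta(P_k,Q_k)=10^k$ and proves the claim.

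For an ultrametric space $W$, let $W^*$ be the same set with the ultrametric $\exp(d)-1$. This operation commutes with $\HH$ and with substitution. Put $X=P^*$ and $Y=Q^*$; both are proper. A quasi-isometry between $X$ and $Y$ with constant $L$ would be a correspondence between $P$ and $Q$ of distortion at most $\log L$, which is impossible by the claim. Finally, the exponential function is $\exp(3\cdot10^k)$-Lipschitz on $[0,3\cdot10^k]$, so $\Delta(\HH(P_k^*),\HH(Q_k^*))\le\varepsilon$ for each $k$. By Lemma~\ref{lem:H of substitution}\eqref{lem:H of substitution:2}, $\Delta(\HH(X),\HH(Y))\le\varepsilon$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main} the function $d'$ is required to be a metric, so all distances between the hyperspaces are positive. Exact isometries between hyperspaces, studied for example in \cite{Ban86}, are a separate matter that we do not address. We also point out that our examples depend on the gaps between their pieces, which allow the pieces of the hyperspace to be permuted freely. We do not know whether $\HH$ is bi-Lipschitz on the subspace of $\M$ consisting of length spaces.
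\end{remark}

\end{document}
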